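\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divisor}{div}

\title[Non-reduced components using canonical curves]{Non-reduced components of the Hilbert scheme of smooth curves using quadrics through a canonical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C05; Secondary 14H10}
\keywords{Hilbert scheme of curves, double covering, canonical curves}

\begin{document}

\begin{abstract}
For $\gamma \geq 7$ and $g \geq 6\gamma+5$, Choi, Iliev and Kim proved that double covers of curves of genus $\gamma$ give a non-reduced component of the Hilbert scheme of smooth curves of degree $2g-4\gamma+1$ and genus $g$ in $\PP^{g-3\gamma+1}$. We give a short proof of their theorem. It works with the canonical model of the curve of genus $\gamma$, whose quadrics control both the tangent space and the nearby points of the Hilbert scheme. The proof is valid for $\gamma \geq 5$ and $g \geq 6\gamma-2$. We also show that the component has multiplicity two.
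\end{abstract}

\maketitle

\section{Introduction}\label{Section_1}

Let $\mathcal{I}_{d,g,r}$ be the union of those components of the Hilbert scheme of $\PP^r$ whose general member is a smooth, irreducible, non-degenerate curve of degree $d$ and genus $g$. At such a curve $X$ the tangent space is $H^0(N_X)$, where $N_X$ is the normal bundle, and the \emph{expected dimension} is
\[
 \lambda_{d,g,r} := \chi(N_X) = (r+1)d-(r-3)(g-1).
\]

Components of $\mathcal{I}_{d,g,r}$ made of double covers of irrational curves were found by Choi, Iliev and Kim in \cite{CIK17}. In \cite{CIK21} they placed the covers embedded by the ramification divisor on cones and obtained generically smooth components. In \cite[Theorem B]{CIK22} they showed that subtracting a point from the ramification divisor leads to a non-reduced component. Their result is the following theorem in the range $\gamma \geq 7$, $g \geq 6\gamma+5$. The purpose of this note is to give a simpler proof, which also yields the wider range stated here.

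\begin{theoremB}
Let $\gamma \geq 5$ and $g \geq 6\gamma-2$ be integers, and put
\[
 d := 2g-4\gamma+2, \qquad R := g-3\gamma+2.
\]
Then $\mathcal{I}_{d-1,g,R-1}$ has a non-reduced irreducible component $\mathcal{D}'$ with the following properties, where $[X]$ is a general point of $\mathcal{D}'$.
\begin{enumerate}[label={\rm(\roman*)}, leftmargin=*]
 \item $\dim \mathcal{D}' = \lambda_{d-1,g,R-1}+(R-1)\gamma-2g+3 = 2g-\gamma-1+R^2$.
 \item $\dim T_{[X]}\mathcal{D}' = \dim \mathcal{D}'+1$.
 \item $X$ lies on a cone, with vertex $P$, over a smooth curve $Y' \subset \PP^{R-2}$ of genus $\gamma$ and degree $g-2\gamma$. Moreover:
 \begin{enumerate}[label={\rm(iii).\arabic*.}]
  \item $X$ is linearly normal and contains $P$;
  \item projection from $P$ induces a morphism $\varphi : X \to Y'$ of degree two;
  \item the tangent line to $X$ at $P$ meets $X$ in one further point $\zeta$, and $\OO_X(1) \cong \OO_X(R_\varphi-\zeta)$, where $R_\varphi$ is the ramification divisor of $\varphi$.
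 \end{enumerate}
\end{enumerate}
\end{theoremB}

The first non-reduced component of a Hilbert scheme of smooth curves is Mumford's example in $\PP^3$ \cite{Mum62}. Ciliberto, Lopez and Miranda \cite{CLM96} found examples in higher dimensional spaces using curves on cones. For a recent example in $\PP^5$ and further references, see Nasu \cite{Nas26}.

The proof in \cite{CIK22} constructs the curves on ruled surfaces. It computes $h^0(N_X)$ from a normal bundle sequence for inner projections and a theorem of Lopez on Gaussian maps. It then rules out a larger component by a case analysis of the map given by $|\omega_{X_t}(-1)|$ on a nearby curve $X_t$. That analysis uses Castelnuovo's genus bound, the gonality of a general curve and of its double covers, and the dimensions of loci of covers in $\mathcal{M}_g$. Analogues of Theorem B for covers of degree at least three are proved in \cite{CIK23,CIK25} by a method going back to \cite{Cil87,CLM96}, which uses the equations of the curve to deform the cone along with it. As noted in the introduction of \cite{CIK23}, that technique does not apply to double covers.

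We keep from \cite{CIK17,CIK22} the family of curves, the division of the proof into three steps, and the use of the series $|\omega_{X_t}(-1)|$. The idea of deforming equations comes from \cite{Cil87,CLM96}. The new point is to use the equations of the \emph{canonical model} $Y \subset \PP^{\gamma-1}$ of $Y'$, which is the image of $X$ under $|\omega_X(-1)|$. In Step I we construct the family directly from double covers. In Step II we identify $H^1(N_X)$ with $H^1$ of a twist of $N_Y$, and the quadrics through $Y$ show that this twist has no sections. In Step III the same quadrics extend along any one-parameter deformation of $X$, so that nearby curves are again double covers. Ruled surfaces, Lopez's theorem and the case analysis are not needed. Besides general facts such as Riemann--Roch and semicontinuity, we use only the classical theorems of Noether and Petri.

Section \ref{Section_2} contains the preliminaries and Section \ref{Section_3} the proof. Section \ref{Section_4}, which the proof does not use, determines the multiplicity of $\mathcal{D}'$ and treats $\gamma = 3,4$.

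We work over $\CC$. Curves are smooth, integral and projective unless stated otherwise, and $\sim$ denotes linear equivalence. For a divisor $D$ on a curve $C$, we regard $H^0(D)$ as the space of $f \in \CC(C)$ with $\divisor f + D \geq 0$. For a cover $X \to Y$ we regard $\CC(Y)$ as a subfield of $\CC(X)$. Near its general point, a component of the Hilbert scheme carries the scheme structure of the Hilbert scheme.

\section{Motivation and preliminary results}\label{Section_2}

On a double cover $\varphi : X \to Y$, the series residual to $|R_\varphi-\zeta|$ is $|\varphi^*K_Y+\zeta|$. When $g$ is large, this is the canonical series of $Y$ with a base point added. We will therefore transfer questions about $X \subset \PP^{R-1}$ to the canonical curve $Y$, about which we need the following; see \cite[Ch.~III, \S\S2--3]{ACGH}.

\begin{thm}[Noether, Petri]\label{NP}
Let $Y \subset \PP^{\gamma-1}$ be a non-hyperelliptic curve of genus $\gamma \geq 3$ in its canonical embedding.
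\begin{enumerate}[label={\rm(\alph*)}, leftmargin=*]
 \item The map $\Sym^n H^0(K_Y) \to H^0(nK_Y)$ is surjective for all $n \geq 1$.
 \item If $Y$ is neither trigonal nor isomorphic to a plane quintic, then its homogeneous ideal is generated by quadrics. In particular, this holds for a general curve of genus $\gamma \geq 5$.
\end{enumerate}
\end{thm}

For the tangent space, the transfer is made by the kernel of the Gaussian map \cite{Wah90}. Given a curve $C$ and finite-dimensional subspaces $V,W \subset \CC(C)$, put
\[
 \mathcal{K}(V,W) := \Big\{ \sum v_i \otimes w_i \in V \otimes_{\CC} W \ \Big|\ \sum v_i w_i = 0, \ \ \sum w_i\, \dd v_i = 0 \Big\}.
\]
By the Leibniz rule, exchanging the factors gives $\mathcal{K}(V,W) \cong \mathcal{K}(W,V)$. The space does not change if $V$ and $W$ are viewed on a cover of $C$, because pull-back of rational differentials is injective. The next lemma is standard.

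\begin{lemma}\label{Conormal}
Let $H$ be a very ample divisor on $C$, and let $N$ be the normal bundle of the embedding $C \subset \PP^r$ given by $|H|$. For every divisor $M$ on $C$,
\[
 \dim \mathcal{K}\big(H^0(H),H^0(M)\big) = h^1\big(N(K_C-H-M)\big).
\]
\end{lemma}

\begin{proof}
The Euler sequence identifies $\Omega_{\PP^r}|_C(H+M)$ with the kernel of the multiplication map $H^0(H) \otimes \OO_C(M) \to \OO_C(H+M)$. The restriction map from this sheaf to $\Omega_C(H+M)$ is $\sum v_i \otimes w_i \mapsto \sum w_i\,\dd v_i$, and its kernel is $N^\vee(H+M)$. Hence $\mathcal{K}(H^0(H),H^0(M)) = H^0(N^\vee(H+M))$. Now apply Serre duality.
\end{proof}

\section{Double covers and proof of Theorem B}\label{Section_3}

Let $\gamma$, $g$, $d$ and $R$ be as in Theorem B, and put $e := g-2\gamma$. Then
\[
 e \geq 4\gamma-2, \qquad d = 2e+2, \qquad R = e-\gamma+2.
\]

\subsection{A few facts about double covers}

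A double cover $\varphi : X \to Y$, with $X$ of genus $g$ and $Y$ of genus $\gamma$, is equivalent to the data of $Y$, the class of a divisor $\eta$ of degree $e+1$ on $Y$, and a reduced branch divisor $B \in |2\eta|$. One has
\[
 \varphi_*\OO_X \cong \OO_Y \oplus \OO_Y(-\eta), \qquad R_\varphi \sim \varphi^*\eta, \qquad K_X \sim \varphi^*K_Y+R_\varphi;
\]
see \cite[IV.2, especially Ex.~2.6 and 2.7]{Hart77} for background. The splitting has the following familiar consequence.

\begin{lemma}\label{Descent}
Let $D$ be a divisor on $Y$ and $Z$ an effective divisor on $X$, with $\deg D+\deg Z \leq e$. Let $Z_0$ be the largest effective divisor on $Y$ with $\varphi^*Z_0 \leq Z$. Then $H^0(\varphi^*D+Z) = H^0(D+Z_0)$.
\end{lemma}

\begin{proof}
The divisor $D_1 := D+\varphi_*Z$ has degree less than $\deg \eta$, so
\[
 h^0(\varphi^*D_1) = h^0(D_1)+h^0(D_1-\eta) = h^0(D_1).
\]
Hence $H^0(\varphi^*D+Z) \subset H^0(\varphi^*D_1) \subset \CC(Y)$. For $f \in \CC(Y)$, the conditions $\varphi^*(\divisor f+D)+Z \geq 0$ and $\divisor f+D+Z_0 \geq 0$ are equivalent.
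\end{proof}

\subsection{Proof of Theorem B}

We construct an irreducible family $\mathcal{F}'$, compute the tangent space to the Hilbert scheme at its general member, and show that its closure $\mathcal{D}'$ is a component.

\subsection*{Step I: The family \texorpdfstring{$\mathcal{F}'$}{F'} and its dimension}

Take any cover $\varphi : X \to Y$ as above and any point $\zeta \in X$. Put $q := \varphi(\zeta)$, write $\varphi^*q = \zeta+P$, and set
\[
 E := \eta-q, \qquad H := \varphi^*E+P \sim R_\varphi-\zeta, \qquad M := \varphi^*K_Y+\zeta \sim K_X-H.
\]
Thus $\deg E = e$, $\deg H = d-1$ and $\deg M = 4\gamma-3$.

Let $x,y \in X$, possibly equal. Since $e \geq 2\gamma+1$, Lemma \ref{Descent} applies to $D = K_Y$ and $Z = \zeta+x+y$. Here $\deg Z_0 \leq 1$, so $H^0(K_Y+Z_0) = H^0(K_Y)$. Therefore
\begin{equation}\label{SectionsM}
 H^0(M+x+y) = H^0(M) = H^0(K_Y).
\end{equation}
By Riemann--Roch, $h^0(H) = R$ and $h^0(H-x-y) = R-2$. So $|H|$ embeds $X$ in $\PP^{R-1}$ as a linearly normal curve of degree $d-1$. Let $\mathcal{F}'$ be the family of all curves obtained in this way, and let $\mathcal{D}'$ be its closure in $\mathcal{I}_{d-1,g,R-1}$.

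As $e \geq 2\gamma+1$, the series $|E|$ embeds $Y$ as a curve $Y' \subset \PP^{R-2}$ of degree $e$. The spaces $H^0(E) \subset H^0(H-P)$ both have dimension $R-1$, so they are equal. Hence projection from $P$ is $\varphi$ followed by $Y \cong Y'$, and $X$ lies on the cone over $Y'$ with vertex $P$. The tangent line at $P$ is the line of the cone over $\varphi(P) = q$, and it cuts on $X$ the divisor $P+\varphi^*q = 2P+\zeta$. This gives all of (iii) whenever $\zeta$ is not a ramification point. We also obtain
\begin{equation}\label{SectionsH}
 H^0(H) = H^0(E) \oplus \CC v \quad \mbox{with } v \notin \CC(Y),
\end{equation}
since an embedding cannot factor through $\varphi$.

A member of $\mathcal{F}'$ is obtained by choosing in turn $Y$, $\eta \in \Pic^{e+1}(Y)$, a reduced $B \in |2\eta| \cong \PP^{2e+2-\gamma}$, the point $\zeta$, and a basis of $H^0(H)$ up to scalar. So $\mathcal{F}'$ is irreducible. When $Y$ is not hyperelliptic, the embedded curve determines these data up to isomorphism: by \eqref{SectionsM}, the series $|\omega_X(-1)|$ has base divisor $\zeta$ and defines the map $\varphi$. Since $X$ and $Y$ have finitely many automorphisms,
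\begin{equation}\label{DimD}
 \dim \mathcal{D}' = (3\gamma-3)+\gamma+(2e+2-\gamma)+1+(R^2-1) = 2g-\gamma-1+R^2.
\end{equation}
The two expressions in (i) agree because $\lambda_{d-1,g,R-1} = R(R-\gamma)+4g-4$.

From now on $X$ is a member of $\mathcal{F}'$ such that $\zeta$ is not a ramification point and the ideal of the canonical curve $Y \subset \PP^{\gamma-1}$ is generated by quadrics. By Theorem \ref{NP}(b), a general member has these properties.

\subsection*{Step II: The tangent space}

By \eqref{SectionsM} and \eqref{SectionsH}, an element of $H^0(H) \otimes H^0(M)$ has the form $v \otimes w+\sum v_i \otimes w_i$, with $v_i \in H^0(E)$ and $w,w_i \in H^0(K_Y)$. If $vw+\sum v_iw_i = 0$, then $w = 0$, because $v \notin \CC(Y)$. Hence
\[
 \mathcal{K}\big(H^0(H),H^0(M)\big) = \mathcal{K}\big(H^0(E),H^0(K_Y)\big) \cong \mathcal{K}\big(H^0(K_Y),H^0(E)\big).
\]
Applying Lemma \ref{Conormal} on $X$ and on $Y$, we get
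\[
 h^1(N_X) = h^1(N_Y(-E)),
\]
where $N_Y$ is the normal bundle of the canonical curve.

The quadrics through $Y$ generate $N_Y^\vee(2K_Y)$. So $N_Y(-E)$ embeds in a direct sum of copies of $\OO_Y(2K_Y-E)$, a line bundle of degree $4\gamma-4-e < 0$. Thus $h^0(N_Y(-E)) = 0$. (This use of quadrics is well known in the theory of Gaussian maps; cf.\ \cite{BEL91}.) The bundle $N_Y$ has rank $\gamma-2$ and $\chi(N_Y) = \lambda_{2\gamma-2,\gamma,\gamma-1} = (\gamma-1)(\gamma+4)$. Therefore
\[
 h^1(N_X) = -\chi(N_Y(-E)) = (\gamma-2)e-(\gamma-1)(\gamma+4) = (R-1)\gamma-2g+4,
\]
and
\begin{equation}\label{DimT}
 h^0(N_X) = \lambda_{d-1,g,R-1}+(R-1)\gamma-2g+4 = \dim \mathcal{D}'+1.
\end{equation}

\subsection*{Step III: \texorpdfstring{$\mathcal{D}'$}{D'} is a component}

Let $T$ be a smooth connected affine curve, and let $\mathcal{X} \subset \PP^{R-1} \times T$ be a flat family with fibre $X_0 = X$ over a point $0 \in T$. We claim that $X_t$ belongs to $\mathcal{F}'$ for all $t$ near $0$. This shows that $\mathcal{D}'$ is a component. Indeed, a larger irreducible closed set would contain an irreducible curve through $[X]$ not contained in $\mathcal{D}'$, and its normalization would contradict the claim.

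We shrink $T$ around $0$ whenever needed. In particular, the ideal of $0$ is generated by a function $u$, and all $X_t$ are smooth, connected and non-degenerate. Non-degeneracy and semicontinuity give $h^0(\OO_{X_t}(1)) = R$. So the line bundle $\mathcal{M} := \omega_{\mathcal{X}/T}(-1)$ has $h^0 = \gamma$ on every fibre. By Grauert's theorem \cite[III.12.9]{Hart77}, it has sections $s = (s_1,\dots,s_\gamma)$ that restrict to a basis on every fibre. They define a rational map
\[
 \mathcal{X} \dashrightarrow \PP^{\gamma-1} \times T,
\]
which by \eqref{SectionsM} is defined along $X \setminus \{\zeta\}$ and restricts there to $\varphi : X \to Y \subset \PP^{\gamma-1}$. Let $\mathcal{Y}$ be the closure of its image, with the reduced structure. It is integral and dominates $T$, so it is flat over $T$ \cite[III.9.7]{Hart77}. Its scheme-theoretic fibre $Y_0$ contains $Y$. We show that $Y_0 = Y$.

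Since $e \geq 4\gamma-2$ and $\zeta$ is not a ramification point, Lemma \ref{Descent} with $D = 2K_Y$ and $Z = 2\zeta$ gives
\begin{equation}\label{Sections2M}
 H^0(2M) = H^0(2K_Y).
\end{equation}
By Theorem \ref{NP}(a), this space is spanned by the restrictions of the products $s_is_j$. The $\OO(T)$-module $G := H^0(\mathcal{X},\mathcal{M}^{2})$ is finitely generated, and restriction to $X$ embeds $G/uG$ in $H^0(2M)$. By Nakayama's lemma, the $s_is_j$ generate $G$ after shrinking $T$. Now let $Q$ be a quadratic form vanishing on $Y$. Then $Q(s) \in uG$, so
\[
 Q(s) = u\,Q_1(s)
\]
for some quadratic form $Q_1$ with coefficients in $\OO(T)$. Thus $Q-uQ_1$ vanishes on $\mathcal{Y}$, and so $Q$ vanishes on the scheme $Y_0$. Such forms $Q$ generate the ideal of $Y$, hence $Y_0 = Y$.

By flatness, the nearby fibres $Y_t$ are smooth connected curves of genus $\gamma$ and degree $2\gamma-2$. The series $|\omega_{X_t}(-1)|$ defines a cover $\varphi_t : X_t \to Y_t$. In particular $Y_t$ spans $\PP^{\gamma-1}$, so $\OO_{Y_t}(1) \cong \omega_{Y_t}$ by Riemann--Roch. If $Z_t$ is the base divisor of the series, then
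\[
 \omega_{X_t}(-1) \cong (\varphi_t^*\omega_{Y_t})(Z_t), \qquad 4\gamma-3 = (2\gamma-2)\deg\varphi_t+\deg Z_t.
\]
We have $\deg\varphi_t \geq 2$, because $g \neq \gamma$. The equation then forces $\deg\varphi_t = 2$ and $Z_t = \zeta_t$, a single point. So $X_t$ is embedded by the complete series $|R_{\varphi_t}-\zeta_t|$, which proves the claim.

Thus $\mathcal{D}'$ is an irreducible component. It satisfies (i) by \eqref{DimD}, (ii) by \eqref{DimT}, and (iii) by Step I. By (ii) it is non-reduced. This proves Theorem B. \qed

\section{Remarks on the non-reduced structure and on low genus}\label{Section_4}

The quadrics through $Y$ also explain the extra tangent direction. It is the Schiffer variation of $X$ at $\zeta$, and it is obstructed because a tangent line to $Y$ does not lie on all these quadrics. Obstructions caused by a first-order deformation with a pole appear, in another setting, in the work of Mukai and Nasu \cite{MN09}.

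\begin{prop}\label{Mult}
In the situation of Theorem B, the Hilbert scheme has multiplicity two along $\mathcal{D}'$.
\end{prop}

\begin{proof}
By (ii), near a general point $[X]$ the Hilbert scheme is a hypersurface $z^m = 0$ in a smooth germ, where $z$ is a coordinate and $m \geq 2$ is the multiplicity. Put $A_n := \CC[u]/(u^n)$. If $m \geq 3$, every embedded deformation of $X$ over $A_2$ extends to $A_3$. We construct one that does not.

Let $(\mathcal{X},\mathcal{M})$ be a deformation of $(X,\OO_X(M))$ over $A_n$, and put $\mathcal{L} := \omega_{\mathcal{X}/A_n} \otimes \mathcal{M}^{-1}$. Filtering by powers of $u$, we see that all of $H^0(M)$ lifts to $\mathcal{M}$ exactly when $\dim_\CC H^0(\mathcal{M}) = n\gamma$. Likewise, all of $H^0(H)$ lifts to $\mathcal{L}$ exactly when $\dim_\CC H^0(\mathcal{L}) = nR$. These two conditions are equivalent, since duality and Riemann--Roch give $\dim_\CC H^0(\mathcal{L})-\dim_\CC H^0(\mathcal{M}) = n(R-\gamma)$.

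Choose $K_Y$ with support away from $q$. Let $x$ be a coordinate centred at $\zeta$ on a small neighbourhood $U$, and let $f$ be the vector formed by a basis of $H^0(K_Y)$. As $\varphi$ is unramified at $\zeta$, the vectors $f(0)$ and $f'(0)$ span the tangent line to the canonical curve $Y$ at $q$. Glue the trivial deformations of $X \setminus \{\zeta\}$ and $U$ over $A_2$ by identifying a function $h$ on the first with $h+uh'/x$ on the second. Let $\mathcal{M}$ be the constant deformation of $\OO_X(M)$ on the first piece, and be generated by $1/x$ on the second. Then $f$ lifts to a vector $s$ of global sections of $\mathcal{M}$, which in the frame $1/x$ reads
\[
 s = xf(x)+uf'(x).
\]
Hence all of $H^0(H)$ lifts too, and we obtain an embedded deformation of $X$ over $A_2$.

Suppose that it extends to an embedded deformation over $A_3$. Then $H^0(H)$ lifts over $A_3$, hence so does $H^0(M)$, and $s$ extends. Let $Q$ be a quadratic form vanishing on $Y$. By \eqref{Sections2M} the products $s_is_j$ span $H^0(2M)$. Working order by order in $u$, we can therefore write $Q(s) = uQ_1(s)$, with $Q_1$ a quadratic form over $A_3$. In the completed local ring $\CC[[x,u]]/(u^3)$ at $\zeta$ we have $s \equiv xf(0)+uf'(0)$ modulo $(x,u)^2$. So $uQ_1(s) \in (x,u)^3$, and the terms of degree two give
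\[
 Q\big(xf(0)+uf'(0)\big) = 0.
\]
Thus every quadric through $Y$ contains the tangent line at $q$. This contradicts Theorem \ref{NP}(b).
\end{proof}

\begin{remark}
Theorem B also holds for $\gamma = 4$, $g \geq 29$ and for $\gamma = 3$, $g \geq 26$. In these cases a canonical curve is cut out as a scheme by forms of degree $n = 3$ and $n = 4$, respectively, and the bound on $g$ says that $e \geq n(2\gamma-1)$. Hence $\deg(nK_Y-E) < 0$, and Lemma \ref{Descent} gives $H^0(nM) = H^0(nK_Y)$. The proof in Section \ref{Section_3} then applies with forms of degree $n$ in place of quadrics.
\end{remark}

\begin{thebibliography}{ACGH85}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves, Vol.~I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[BEL91]{BEL91} A. Bertram, L. Ein and R. Lazarsfeld, \emph{Surjectivity of Gaussian maps for line bundles of large degree on curves}, in: Algebraic Geometry (Chicago, 1989), Lecture Notes in Math. 1479, Springer, 1991, 15--25.

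\bibitem[CIK17]{CIK17} Y. Choi, H. Iliev and S. Kim, \emph{Reducibility of the Hilbert scheme of smooth curves and families of double covers}, Taiwanese J. Math. 21 (2017), 583--600.

\bibitem[CIK21]{CIK21} Y. Choi, H. Iliev and S. Kim, \emph{Components of the Hilbert scheme of smooth projective curves using ruled surfaces}, Manuscripta Math. 164 (2021); arXiv:1807.05137.

\bibitem[CIK22]{CIK22} Y. Choi, H. Iliev and S. Kim, \emph{Components of the Hilbert scheme of smooth projective curves using ruled surfaces II: existence of non-reduced components}, arXiv:2208.12470.

\bibitem[CIK23]{CIK23} Y. Choi, H. Iliev and S. Kim, \emph{Non-reduced components of the Hilbert scheme of curves using triple covers}, arXiv:2302.08707.

\bibitem[CIK25]{CIK25} Y. Choi, H. Iliev and S. Kim, \emph{On the Tschirnhausen module of coverings of curves on decomposable ruled surfaces and applications}, arXiv:2507.11304.

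\bibitem[Cil87]{Cil87} C. Ciliberto, \emph{On the Hilbert scheme of curves of maximal genus in a projective space}, Math. Z. 194 (1987), 351--363.

\bibitem[CLM96]{CLM96} C. Ciliberto, A. F. Lopez and R. Miranda, \emph{Some remarks on the obstructedness of cones over curves of low genus}, in: Higher Dimensional Complex Varieties (Trento, 1994), de Gruyter, 1996; arXiv:alg-geom/9501002.

\bibitem[Hart77]{Hart77} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem[MN09]{MN09} S. Mukai and H. Nasu, \emph{Obstructions to deforming curves on a 3-fold, I: A generalization of Mumford's example and an application to Hom schemes}, J. Algebraic Geom. 18 (2009); arXiv:math/0609284.

\bibitem[Mum62]{Mum62} D. Mumford, \emph{Further pathologies in algebraic geometry}, Amer. J. Math. 84 (1962), 642--648.

\bibitem[Nas26]{Nas26} H. Nasu, \emph{Obstructions to deforming space curves lying on a complete intersection of quadrics}, arXiv:2610.30962.

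\bibitem[Wah90]{Wah90} J. Wahl, \emph{Gaussian maps on algebraic curves}, J. Differential Geom. 32 (1990), 77--98.

\end{thebibliography}

\end{document}
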